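\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Planar monomials without Weil's bound]{Planar monomials in characteristic two without Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar functions in characteristic two were defined by Zhou in order to describe certain finite projective planes. M\"uller and Zieve used Weil's bound to show that a monomial of positive degree at most $q^{1/4}$ is planar on $\F_q$ exactly when its degree is a power of $2$. We give a short elementary proof, which consists of a parity argument in the Gaussian integers and one use of the Cauchy--Schwarz inequality. The parity argument also shows that every planar function in characteristic two has algebraic degree at most two.
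\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=2^r$ with $r\ge 1$. Following Zhou \cite{Zhou}, we call $f\colon\F_q\to\F_q$ \emph{planar} if each of the maps
\[
c\mapsto f(c+b)+f(c)+bc\qquad(b\in\F_q^*)
\]
permutes $\F_q$. Like the planar functions of Dembowski and Ostrom \cite{DO} in odd characteristic, these functions yield relative difference sets, projective planes and codes \cite{SZ,Zhou}. Our purpose is to give an elementary proof of the following theorem.

\begin{thm}[M\"uller--Zieve \cite{MZ}] \label{main}
Suppose that $a\in\F_q^*$ and that $t$ is a positive integer with $t^4\le q$. Then $c\mapsto ac^t$ is planar on\/ $\F_q$ precisely when $t$ is a power of $2$.
\end{thm}

Schmidt and Zhou \cite{SZ} had earlier treated odd $t$, for $q$ sufficiently large in terms of $t$. Bartoli and Schmidt \cite{BS} later extended the theorem from monomials to polynomials. All three papers produce an absolutely irreducible curve and then appeal to Weil's Riemann hypothesis for curves. The shortest argument is that of \cite{MZ}, which combines a form of Weil's bound valid for singular curves with Capelli's theorem on binomials.

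Our proof needs neither of these results, nor any substitute from algebraic geometry. Its first step holds with no restriction on the size of the degree.

\begin{thm} \label{quad}
If $f\in\F_q[X]$ has degree less than $q$ and induces a planar function on\/ $\F_q$, then every exponent occurring in $f$ has at most two nonzero binary digits.
\end{thm}

This property is recorded in \cite{MZ} and \cite[\S4]{PSZ} as a feature of the known examples. To our knowledge it has not been proved before.

We obtain Theorem~\ref{quad} by computing one sum of Gaussian integers in two ways, modulo a power of $1+i$. It reduces Theorem~\ref{main} to exponents with two nonzero binary digits. For these, planarity forces a subgroup of small index in $\F_q^*\times\F_q^*$ to miss a line, and a count of pairs rules this out. The same division into two steps appears in the closing remark of \cite{MZ}, where the reduction is sketched for $t^4\le q$ by means of Weil's bound and a theorem of Lorenzini.

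\section{The main result}

We use two lemmas, one for each step.

\begin{lemma} \label{cube}
If $f$ is planar on\/ $\F_q$, then $\sum_{x\in V}f(x)=0$ for every three-dimensional\/ $\F_2$-subspace $V$ of\/ $\F_q$.
\end{lemma}

\begin{proof}
Put $\pi:=1+i$. Since $\Z[i]/(\pi)=\F_2$, every $z\in\Z[i]$ satisfies $z\equiv|z|^2\pmod{\pi}$. In particular, $\pi$ divides $z$ when $|z|^2$ is even. Dividing $r$ times by $\pi$, we find for $z\in\Z[i]$ and $k\in\Z$ that
\begin{equation} \label{gauss}
|z|^2=kq\quad\Longrightarrow\quad z\equiv k\pi^r\pmod{\pi^{r+1}}.
\end{equation}

Let $G$ be the multiplicative group of all elements $1+xT+yT^2$ of $\F_q[T]/(T^3)$. The square of such an element is $1+x^2T^2$. So the squares form the subgroup $N:=1+\F_qT^2$, and the characters of $G$ take values in $\{\pm1,\pm i\}$. Put $g_x:=1+xT+f(x)T^2$. By planarity, the quotients
\[
g_{x+b}/g_x=1+bT+\bigl(f(x+b)+f(x)+bx\bigr)T^2
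\]
with $b\ne 0$ run exactly once through $G\setminus N$. Hence, for a character $\theta$ of $G$, the sum $S(\theta):=\sum_{x\in\F_q}\theta(g_x)$ satisfies
\[
|S(\theta)|^2=q+\sum_{g\in G}\theta(g)-\sum_{g\in N}\theta(g).
\]
This is $q$ if $\theta$ is nontrivial on $N$, and is $0$ or $q^2$ otherwise. By \eqref{gauss},
\begin{equation} \label{S}
S(\theta)\equiv
\begin{cases}\pi^r&\text{if }\theta^2\ne 1\\ 0&\text{if }\theta^2=1\end{cases}
\pmod{\pi^{r+1}}.
\end{equation}

Now $V$ is the common kernel of $r-3$ additive characters of $\F_q$. Transfer these to $N$ by the isomorphism $x\mapsto g_x^2=1+x^2T^2$, and extend them to characters $\chi_1,\dots,\chi_{r-3}$ of $G$. Then $x\in V$ if and only if $\chi_j(g_x)=\pm1$ for all $j$. For an arbitrary character $\chi$ of $G$, consider
\[
E:=\sum_{x\in\F_q}\bigl(\chi(g_x)-1\bigr)\bigl(\chi(g_x)-i\bigr)\prod_{j=1}^{r-3}\bigl(\chi_j(g_x)-i\bigr).
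\]
Multiplying out expresses $E$ as a $\Z[i]$-linear combination of quantities $S(\theta\chi^2)-\pi S(\theta\chi)+iS(\theta)$. Since $\theta\chi^2$ and $\theta$ have the same square, \eqref{S} shows that each of these is congruent to $\pi S(\theta)-\pi S(\theta\chi)\equiv 0$ modulo $\pi^{r+1}$. Thus $\pi^{r+1}$ divides $E$.

Next we look at the individual summands of $E$, using the table
\[
\begin{array}{c|cccc}
z&1&i&-1&-i\\ \hline
|(z-1)(z-i)|^2&0&0&8&8\\
|z-i|^2&2&0&2&4
\end{array}
\]
The squared absolute value of the summand at $x$ is $8\cdot2^{r-3}=q$ if $x\in V$ and $\chi(g_x)\in\{-1,-i\}$, and is a multiple of $2q$ otherwise. As $\pi^{r+1}$ divides $E$, it follows from \eqref{gauss} that $\chi(g_x)\in\{-1,-i\}$ for an even number of $x\in V$. Also $\chi(g_x)\in\{i,-i\}$ for either zero or four $x\in V$, because $x\mapsto\chi(g_x)^2$ is an additive character. Together these facts give $\prod_{x\in V}\chi(g_x)=1$. Since $\chi$ was arbitrary,
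\[
1=\prod_{x\in V}g_x=\Bigl(1+T^2\sum_{x\in V}f(x)\Bigr)\prod_{x\in V}(1+xT).
\]
The zero function is planar, and for it this identity says that the last product is $1$. Therefore $\sum_{x\in V}f(x)=0$.
\end{proof}

\begin{remark}
The set $\{g_x\}$ is Zhou's relative difference set \cite{Zhou} in different notation, and the possible values of $S(\theta)$ are found in \cite[\S2]{SZ}. The idea of bounding the degree of a function through the divisibility of its character sums goes back at least to Rothaus \cite{Rothaus}. Beierle and Beyne \cite{BB} applied it to planar functions in odd characteristic. The gain here comes from cutting out $V$ with characters of order $4$, so that each linear condition uses up only a factor $1+i$ rather than a factor $2$.
\end{remark}

\begin{lemma} \label{line}
Let $H$ be a subgroup of index $n$ in\/ $\F_q^*\times\F_q^*$, and let $w\in\F_q^*$. If no $(u,v)\in H$ satisfies $u+v=w$, then $q\le n^2+n$.
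\end{lemma}

\begin{proof}
Let $L$ consist of the $k:=q-2$ points of $\F_q^*\times\F_q^*$ with $u+v=w$. We may assume that $k>0$. Let $M$ be the number of pairs $(p,h)\in L\times H$ with $hp\in L$. Then $M=\sum_C|C\cap L|^2$, where $C$ runs over the $n-1$ cosets of $H$ other than $H$, so Cauchy--Schwarz gives $k^2\le(n-1)M$. On the other hand, each $h=(\alpha,\beta)\ne(1,1)$ occurs in at most one pair, because the lines $u+v=w$ and $\alpha u+\beta v=w$ are distinct. Thus $M\le k-1+|H|$, where $n|H|=(k+1)^2$, and so
\[
nk^2\le(n-1)\bigl(nk-n+(k+1)^2\bigr)\le(n-1)\bigl(k^2+(n+2)k\bigr).
\]
This simplifies to $k\le(n-1)(n+2)$, which is the assertion.
\end{proof}

\begin{remark}
Estimates of this kind are classical, and are usually derived from Jacobi sums. The above proof uses only that $L$ is a Sidon set, a method developed by Cilleruelo \cite{Cilleruelo}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{quad}]
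The polynomial
\[
P(X,Y,Z):=\sum_{e_1,e_2,e_3\in\F_2}f(e_1X+e_2Y+e_3Z)
\]
vanishes on $\F_q^3$. For $\F_2$-independent triples this is Lemma~\ref{cube}, and for dependent triples the summands cancel in pairs. Since $P$ has degree less than $q$, it is the zero polynomial. Suppose that $f$ has a nonzero term $aX^t$, where $t=\sum_{j\in J}2^j$ with $|J|\ge3$. Let $A$ and $B$ be two of these powers of $2$. The monomial $X^AY^BZ^{t-A-B}$ has coefficient $1$ in
\[
(X+Y+Z)^t=\prod_{j\in J}\bigl(X^{2^j}+Y^{2^j}+Z^{2^j}\bigr).
\]
As it involves all three variables, its coefficient in $P$ is $a$, which contradicts $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
When $t$ is a power of $2$, the maps in the definition of planarity are the permutations $c\mapsto ab^t+bc$. Suppose now that $c\mapsto ac^t$ is planar and that $t$ is not a power of $2$. Then $3\le t<q$, so Theorem~\ref{quad} gives $t=A+B$ for powers $A>B\ge1$ of $2$. For $x,y\in\F_q^*$, the permutation $c\mapsto a(c+y)^t+ac^t+yc$ takes different values at $x$ and at $0$. This says that $a(x^Ay^B+x^By^A)\ne xy$. Hence the line $u+v=1/a$ misses the image $H$ of the endomorphism
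\[
(x,y)\mapsto\bigl(x^{A-1}y^{B-1},\,x^{B-1}y^{A-1}\bigr)
\]
of $\F_q^*\times\F_q^*$. The index $n$ of $H$ equals the order of the kernel. Each $(x,y)$ in the kernel satisfies $(y/x)^{A-B}=1$ and $y^{t-2}=(y/x)^{A-1}$, so $n\le(A-B)(t-2)<t^2$. Lemma~\ref{line} now yields $q\le n(n+1)<t^4$, contrary to hypothesis.
\end{proof}

\begin{remark}
Some bound on $t$ is needed in the last step, since there are planar monomials of degree $2^k+1$ on $\F_{4^k}$ for $k\ge2$ \cite{SZ}, and of degree $4^k(4^k+1)$ on $\F_{64^k}$ \cite{ScherrZ}.
\end{remark}

\begin{remark}
Theorem~\ref{quad} implies that, for every planar function $f$ on $\F_q$, the product $x\circ y:=f(x+y)+f(x)+f(y)+f(0)+xy$ is additive in each variable. Consequently the projective plane attached to $f$ always comes from a commutative semifield; see \cite[\S4]{PSZ}.
\end{remark}

\end{document}
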